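\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}
\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fr}{\mathfrak r}
\newcommand{\ax}{\langle\underline X\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Generic algebras embed into skew fields]
{Generic finitely presented algebras\\ embed into skew fields}
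\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A noncommutative domain need not embed into a skew field. This article
treats the embedding problem for the algebra with $g$ generators and $r$
relations of degree $d$ whose coefficients are algebraically independent.
It is proved that, in every characteristic, this algebra embeds into a skew
field whenever $r\le g^d/(64d)$. The range is optimal up to the constant,
because the algebra is zero for $r>2g^d/d$. If $d=2$, or if $d$ divides $g$,
an embedding exists throughout the Golod--Shafarevich range. The same
embedding results hold for homogeneous relations. The proof degenerates the
relations to Lie polynomials and constructs a discrete valuation with
commutative graded ring. A second degeneration gives a Nullstellensatz with
linear size bounds in characteristic zero: generic algebras with fewer
relations than generators are residually finite-dimensional.
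\end{abstract}
\maketitle

\section{Introduction}

A commutative algebra on $g$ generators collapses under $g+1$ generic
relations. The free algebra $\kk\ax=\kk\langle X_1,\dots,X_g\rangle$
withstands many more, as a classical theorem shows.

\begin{thm}[Golod--Shafarevich \cite{GS}]\label{t:GS}
Let $f_1,\dots,f_r\in\kk\ax$ be homogeneous of degree $d\ge2$. If
\begin{equation}\label{e:GS}
r\le (d-1)^{d-1}\left(\frac gd\right)^d,
\end{equation}
then $\kk\ax/(f_1,\dots,f_r)$ is infinite-dimensional.
\end{thm}

The Hilbert series and the homology of algebras with generic relations have
since been studied in depth; see Anick \cite{Ani82,Ani87} and Polishchuk and
Positselski \cite{PP}. We ask whether such an algebra embeds into a skew
field. Equivalently, does a generic system of noncommutative equations have a
solution in a skew field that satisfies only the formal consequences of the
system?

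By Malcev's example \cite{Mal}, the absence of zero divisors does not suffice
for an embedding. The standard embedding theorems concern rings with special
structure: Ore domains, free ideal rings \cite{Coh95}, enveloping algebras of
Lie algebras \cite{Coh61,Lic}, and group algebras such as those of
torsion-free one-relator groups \cite{LL}. A generic presentation displays no
such structure, and we know of no earlier embedding theorem for generic
algebras with many relations.

Call a tuple $f=(f_1,\dots,f_r)$ in $\kk\ax$ \emph{generic of degrees
$d_1,\dots,d_r$} if
\[
f_i=\sum_{|w|\le d_i}c_{i,w}\,w
\]
and the $c_{i,w}$ are algebraically independent over the prime field of $\kk$.
If the sums run only over the words of length exactly $d_i$, we call $f$
\emph{homogeneous generic}. Over $\mathbb R$ or $\mathbb C$ almost every tuple
is generic. Our main result is the following.

\begin{thm}\label{t:main}
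Let $\kk$ be a field, let $g,d\ge2$, and let $f=(f_1,\dots,f_r)$ be generic or
homogeneous generic, with all degrees equal to $d$. Put $A=\kk\ax/(f)$.
\begin{enumerate}[\rm(a)]
\item If $r\le g^d/(64d)$, or if $r\le a(g-a)^{d-1}$ for some integer
$1\le a<g$, then $A$ is an infinite-dimensional domain that embeds into a skew
field.
\item If $r>2g^d/d$, then $A$ does not embed into a skew field. It is zero in
the generic case, and finite-dimensional with nonzero nilpotent generators in
the homogeneous generic case.
\end{enumerate}
\end{thm}

Parts (a) and (b) are proved as Corollary \ref{c:generic} and Proposition
\ref{p:sharp}. The choices $a=\lfloor g/2\rfloor$ and $a=g/d$ give the
following sharpening of Theorem \ref{t:GS} for generic relations.

\begin{cor}\label{c:GS}
If $d=2$ or $d\mid g$, then the algebra $A$ of Theorem {\rm\ref{t:main}}
embeds into a skew field whenever \eqref{e:GS} holds. In particular, every
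algebra with $g$ generators and at most $g^2/4$ generic quadratic relations
embeds into a skew field.
\end{cor}

For instance, $25$ generic quadratic equations in $10$ unknowns have a common
solution in a skew field.

Behind Theorem \ref{t:main} stands a criterion that involves no transcendence
(Theorem \ref{t:embed}). It suffices that the relations be congruent, modulo
the maximal ideal of a discrete valuation ring, to suitable Lie polynomials of
the same degrees. The algebra is then a deformation of an enveloping algebra
$U(\fg)$. In general $U(\fg)$ is not an Ore domain, so Cohn's embedding theorem
for valued rings \cite{Coh61} does not apply to this degeneration. We
therefore rescale the entire free Lie algebra by a uniformizer. A dimension
count shows that the rescaled algebra degenerates to the polynomial ring
$\Sym(\fg)$, and then Cohn's theorem does apply.

Section \ref{s:null} deals with solutions in matrices. When there are fewer
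equations than unknowns, these already determine the ideal.

\begin{thm}\label{t:null}
Let $\kk$ be algebraically closed of characteristic $0$, let $1\le r<g$, and
let $f$ be generic of degrees $d_1,\dots,d_r\ge2$. Put $D=\sum_i(d_i-1)$.
Suppose $p\in\kk\ax$ has degree at most $m$ and $n>(D+1)m/2$. If $p$ vanishes
at every common zero of $f_1,\dots,f_r$ in $M_n(\kk)^g$, then $p\in(f)$.
\end{thm}

The proof is given in Subsection \ref{ss:null}. Three questions remain open
here. We do not locate the exact threshold between (a) and (b) in Theorem
\ref{t:main}. We do not know whether the conclusions hold on a Zariski open
set of coefficients. Finally, we do not know whether generic algebras with
$r\ge g$ are residually finite-dimensional.

\section{Degenerations and normal forms}\label{s:normal}

This section prepares the ground. We show that generic relations can be
degenerated to any prescribed ones, and that the quotient keeps its size if
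the leading words of the degenerate relations do not overlap. Subsection
\ref{ss:codes} supplies large families of such words.

\subsection{Notation and terminology}

\subsubsection{Words}
The letters are ordered by $X_1<\dots<X_g$, and $|w|$ denotes the length of a
word $w$. The {\bf leading word} of a nonzero polynomial is the
lexicographically smallest among the longest words occurring in it. Over a
field, the leading word of a product is the product of the leading words. We
write $K\ax_n$ for the space of polynomials of degree at most $n$ over a field
$K$.

\begin{defn}
Distinct words $w_1,\dots,w_r$ of length at least $2$ are
{\bf non-overlapping} if none is a factor of another, and no nonempty proper
suffix of a $w_i$ is a prefix of a $w_j$ (where $i=j$ is allowed). A word is
{\bf reduced} if it has no $w_i$ as a factor. The number of reduced words of
length at most $n$ is denoted by $N(n)$.
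\end{defn}

Thus in any word, two different occurrences of words from a non-overlapping
list occupy disjoint sets of positions.

\subsubsection{Lie polynomials}
A {\bf Lyndon word} is a nonempty word that is lexicographically smaller than
each of its nonempty proper suffixes. Its standard bracketing $[w]\in\Z\ax$ is
a homogeneous Lie polynomial, equal to $w$ plus a combination of
lexicographically larger words. Over any commutative ring the $[w]$ form a
basis of the free Lie algebra, whose enveloping algebra is the free
associative algebra; see \cite[Chapters 0, 4 and 5]{Reu}.

\subsubsection{Valued fields}
For a field $K$ with a discrete valuation, $\cO$ is the valuation ring, $t$ a
uniformizer and $\kappa=\cO/t\cO$ the residue field. Reduction modulo $t$ is
indicated by a bar. Recall that a discrete valuation of $K$ extends, after
normalization, to a discrete valuation of any finitely generated field
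extension of $K$.

\subsection{Degenerating the relations}

\begin{lem}\label{l:spec}
Let $f$ be generic (resp.\ homogeneous generic) of degrees $d_1,\dots,d_r$.
Let $f_i^0\in\Z\ax$ have degree at most $d_i$ (resp.\ be homogeneous of degree
$d_i$). Then every finitely generated field $K$ containing the coefficients of
$f$ has a discrete valuation, trivial on the prime field, such that
$f_i-f_i^0\in t\cO\ax$ for all $i$.
\end{lem}

\begin{proof}
The differences between the $c_{i,w}$ and the corresponding coefficients of
the $f_i^0$ are algebraically independent over the prime field $\kk_0$.
Complete them to a transcendence basis $y$ of $K$. The order of vanishing at
$y=0$ is a discrete valuation of $\kk_0(y)$. Extend it to the finite extension
$K$.
\end{proof}

The next lemma is a variant of the normal form theorem for relations without
overlaps \cite{Ber,Ani82}. The leading words are prescribed only modulo $t$,
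so we include the proof.

\begin{lem}\label{l:normal}
Let $w_1,\dots,w_r$ be non-overlapping, and let $K$ be discretely valued.
Suppose $f_i\in\cO\ax$ has degree $|w_i|$ and $\bar f_i$ has leading word
$w_i$. Let $\cI=(f_1,\dots,f_r)\subseteq K\ax$. Then for every $n$, the
reduced words of length at most $n$ form a basis of
$K\ax_n/(\cI\cap K\ax_n)$. The same is true for the ideal
$(\bar f_1,\dots,\bar f_r)$ of $\kappa\ax$.
\end{lem}

\begin{proof}
Write a word as $w=u_0w_{i_1}u_1\cdots w_{i_s}u_s$, displaying all occurrences
of $w_1,\dots,w_r$, and put
\[
\psi(w)=u_0f_{i_1}u_1\cdots f_{i_s}u_s .
\]
Then $\psi(w)$ has degree $|w|$, and its reduction has leading word $w$. Hence
the matrix expressing the $\psi(w)$, $|w|\le n$, in terms of words is, modulo
$t$, triangular with nonzero diagonal. So these $\psi(w)$ form a basis of
$K\ax_n$.

Since occurrences are disjoint, $\psi(zw_iz')=\psi(z)f_i\psi(z')$ for all
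words $z,z'$. As the $\psi(z)$ span $K\ax$, the ideal $\cI$ is exactly the
span of the $\psi(w)$ with $w$ not reduced. For reduced $w$ we have
$\psi(w)=w$, and the first claim follows. The argument over $\kappa$ is
identical.
\end{proof}

\subsection{Many non-overlapping Lyndon words}\label{ss:codes}

The following lists are variants of known non-overlapping codes; see Blackburn
\cite{Bla} and the references there. We need in addition that their members
are Lyndon words.

\begin{prop}\label{p:codes}
Let $g,d\ge2$. There is a list of non-overlapping Lyndon words of length $d$
with
\begin{enumerate}[\rm(a)]
\item exactly $a(g-a)^{d-1}$ members, for any given integer $1\le a<g$;
\item at least $g^d/(64d)$ members.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Take the words whose first letter is among the $a$ smallest letters and
whose other letters are not.

(b) Rename the letters $0<1<\dots<g-1$. Let $k$ be minimal with $g^k\ge8d$. If
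$k\ge d$, then $g^{d-1}<8d$, so $g^d/(64d)<g/8\le g-1$. In this case the words
$0^{d-1}b$ with $b\ne0$ suffice.

Now let $k<d$ and put $a=\lfloor g^k/(8d)\rfloor$. Then $1\le a<g$ and
$a\ge g^k/(16d)$. Call the words $0^{k-1}b$ with $0\le b\le a$ \emph{low};
they are the $a+1$ smallest words of length $k$. Our list consists of the
words
\[
0^{k-1}b\,u,\qquad 1\le b\le a,
\]
where $u$ has length $d-k$, has no low factor, and does not end in $0$.

Since $b\neq0$, no low factor of such a word starts at any of the positions
$2,\dots,k$. So its only low factor is its prefix. Let $s$ be a nonempty
proper suffix of a word in the list. If $|s|\ge k$, the first $k$ letters of
$s$ do not form a low word. If $|s|<k$, then $s\neq0^{|s|}$. In both cases $s$
is strictly larger than the prefix of length $|s|$ of every word in the list.
Hence the list is non-overlapping and consists of Lyndon words.

As $a+1\le2a\le g^k/(4d)$, the proportion of admissible $u$ among all words of
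length $d-k$ is at least
\[
1-\frac1g-\frac{d(a+1)}{g^k}\ge\frac14 .
\]
So the list has at least $a\,g^{d-k}/4\ge g^d/(64d)$ members.
\end{proof}

\section{Embeddings into skew fields}\label{s:embed}

Here we prove the embedding criterion, Theorem \ref{t:embed}, and deduce
Theorem \ref{t:main}. The heart of the matter is the construction of a
valuation in Proposition \ref{p:val}. The hypotheses of the criterion are
tested in Subsection \ref{ss:exa}.

\subsection{A valuation with commutative graded ring}

By a {\bf valuation} on a nonzero ring $R$ we mean a map
$\nu:R\to\Z\cup\{\infty\}$ that takes the value $\infty$ exactly at $0$ and
satisfies
\[
\nu(ab)=\nu(a)+\nu(b),\qquad \nu(a-b)\ge\min\{\nu(a),\nu(b)\}.
\]
Its {\bf graded ring} is $\bigoplus_j\{\nu\ge j\}/\{\nu>j\}$. We use the
following theorem of Cohn \cite{Coh61}; see also \cite[Section 2.6]{Coh95} and
\cite{Lic}.

\begin{thm}[Cohn]\label{t:cohn}
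A ring with a valuation whose graded ring is a right Ore domain, for example a
commutative domain, embeds into a skew field.
\end{thm}

The ring $\Lambda$ in the next proof is a form of the Rees ring of the
Poincar\'e--Birkhoff--Witt (PBW) filtration. This filtration also underlies
the embedding of enveloping algebras in \cite{Coh61,Lic}.

\begin{prop}\label{p:val}
Let $w_1,\dots,w_r$ be non-overlapping Lyndon words of length at most $d$, and
let $K$ be discretely valued. Suppose
\[
f_i-[w_i]\in t^d\cO\ax,\qquad \deg f_i=|w_i|\qquad(1\le i\le r).
\]
Let $\fg$ be the Lie algebra over $\kappa$ with generators $X_1,\dots,X_g$ and
relations $[w_1],\dots,[w_r]$. Then $A=K\ax/(f_1,\dots,f_r)$ has a valuation
whose graded ring is the commutative domain $\Sym(\fg)[T,T^{-1}]$.
\end{prop}

\begin{proof}
\emph{Step 1: a lattice in the free algebra.}
Let $\fL\subseteq\cO\ax$ be the free Lie algebra over $\cO$, with a totally
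ordered homogeneous basis $(e_\alpha)$. Let $\Lambda$ be the unital
$\cO$-subalgebra of $K\ax$ generated by $t\fL$. By the PBW theorem, the
ordered monomials in the $e_\alpha$ form an $\cO$-basis of $\cO\ax$, and a
product of $j$ elements of $\fL$ is an $\cO$-combination of ordered monomials
with at most $j$ factors. Hence the elements
\begin{equation}\label{e:basis}
(te_{\alpha_1})\cdots(te_{\alpha_s}),\qquad
s\ge0,\quad\alpha_1\le\dots\le\alpha_s,
\end{equation}
form an $\cO$-basis of $\Lambda$ and a $K$-basis of $K\ax$. They are
homogeneous. So $\Lambda_n=\Lambda\cap K\ax_n$ is a free $\cO$-module of
finite rank that spans $K\ax_n$.

For $e,e'\in\fL$ we have $[te,te']=t\cdot t[e,e']\in t\Lambda$. Thus
$\Lambda/t\Lambda$ is commutative. The basis \eqref{e:basis} identifies it
with $S=\Sym(\bar\fL)$, where $\bar\fL=\fL/t\fL$ is the free Lie algebra over
$\kappa$. Denote the quotient map by
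\[
\sigma:\Lambda\to S,\qquad \sigma(te)=\bar e\quad(e\in\fL).
\]
Grade $S$ by word length, and let $S_n$ be its part of degree at most $n$.
Then $S_n=\Lambda_n/t\Lambda_n$. We record two properties of $\Lambda$:
\begin{enumerate}[\rm(i)]
\item $t^dp\in\Lambda$ for every $p\in\cO\ax$ of degree at most $d$, because
$tX_j\in\Lambda$;
\item each derivation $\ad X_j$ preserves $\Lambda$, because it preserves
$t\fL$.
\end{enumerate}

\emph{Step 2: two dimension counts.}
Let $\cI=(f_1,\dots,f_r)\subseteq K\ax$, and put $J=\cI\cap\Lambda$ and
$J_n=\cI\cap\Lambda_n$. The $\cO$-module $B_n=\Lambda_n/J_n$ is finitely
generated and torsion-free, hence free. By Lemma \ref{l:normal} its rank is
$N(n)$. Therefore
\begin{equation}\label{e:dim1}
\dim_\kappa S_n/\sigma(J_n)=\dim_\kappa B_n/tB_n=N(n).
\end{equation}

Let $\fr$ be the Lie ideal of $\bar\fL$ generated by the $[w_i]$, so that
$\fg=\bar\fL/\fr$. Let $\fa=\fr S$, a graded ideal of $S$, and put
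$\fa_n=\fa\cap S_n$. Then $S/\fa=\Sym(\fg)$. By the PBW theorem this algebra
has the same Hilbert series as $U(\fg)=\kappa\ax/([w_1],\dots,[w_r])$. Lemma
\ref{l:normal} over $\kappa$ now gives
\begin{equation}\label{e:dim2}
\dim_\kappa S_n/\fa_n=N(n).
\end{equation}

\emph{Step 3: the reduction of the ideal.}
The space $\fr$ is spanned by the reductions of the homogeneous elements
$\delta([w_i])$, where $\delta=\ad X_{j_1}\cdots\ad X_{j_s}$ and $s\ge0$.
Consider
\[
t\,\delta(f_i)=t\,\delta([w_i])+t\,\delta(f_i-[w_i]).
\]
The first term on the right lies in $t\fL$. By (i) and (ii), the second lies
in $t\Lambda$. Thus $t\,\delta(f_i)$ is an element of $J$, it has degree at
most $s+|w_i|$, and $\sigma$ maps it to the reduction of $\delta([w_i])$.
Multiplying by the elements \eqref{e:basis}, we obtain
$\fa_n\subseteq\sigma(J_n)$. By \eqref{e:dim1} and \eqref{e:dim2},
\begin{equation}\label{e:eq}
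\sigma(J_n)=\fa_n\quad\text{for all }n,
\qquad\text{and so}\qquad\sigma(J)=\fa .
\end{equation}

\emph{Step 4: the valuation.}
Regard $B=\Lambda/J$ as a subring of $A$. Then $B=\bigcup_nB_n$ and
$A=\bigcup_jt^{-j}B$. By \eqref{e:eq} we have $B/tB=\Sym(\fg)$, and the map
\[
B_n/tB_n=S_n/\fa_n\longrightarrow S/\fa=B/tB
\]
is injective. In other words, $B_n\cap tB=tB_n$. Since $B$ is torsion-free,
induction gives $B_n\cap t^jB=t^jB_n$ for all $j\ge0$. As $B_n$ is free, it
follows that $\bigcap_jt^jB=0$.

We can therefore define $\nu(a)=\max\{j\in\Z: a\in t^jB\}$ for $0\ne a\in A$.
The element $t$ is central and invertible in $A$, and $B/tB$ is a domain. So
$\nu$ is a valuation, and its graded ring is $(B/tB)[T,T^{-1}]$, where $T$ is
the class of $t$.
\end{proof}

\subsection{The embedding theorem}

\begin{thm}\label{t:embed}
Let $w_1,\dots,w_r$ be non-overlapping Lyndon words, and let $K$ be discretely
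valued. Suppose $f_i\in\cO\ax$ has degree $|w_i|$ and $f_i\equiv[w_i]$ modulo
$t$. Then for every field $L\supseteq K$, the algebra $L\ax/(f_1,\dots,f_r)$
is infinite-dimensional and embeds into a skew field.
\end{thm}

\begin{proof}
For a field $E\supseteq K$ write $A_E=E\ax/(f)=A_K\otimes_KE$. A Lyndon word
of length at least $2$ is not a power of a letter. So all powers of $X_1$ are
reduced, and $A_K$ is infinite-dimensional by Lemma \ref{l:normal}.

We may assume that $L$ is algebraically closed. Let $d=\max_i|w_i|$, and
choose $\tau\in L$ with $\tau^d=t$. Let $\mathcal E$ be the directed set of
finitely generated field extensions of $K(\tau)$ inside $L$. For
$E\in\mathcal E$, extend the valuation of $K$ to a discrete valuation of $E$.
Then $t=\tau^d$ is divisible by the $d$th power of a uniformizer of $E$. By
Proposition \ref{p:val} and Theorem \ref{t:cohn}, the algebra $A_E$ embeds
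into a skew field $D_E$.

Choose an ultrafilter on $\mathcal E$ that contains each of the sets
$\{E':E'\supseteq E\}$. Since $A_L$ is the directed union of the $A_E$, the
embeddings $A_E\to D_E$ induce an embedding of $A_L$ into the ultraproduct of
the $D_E$. This ultraproduct is a skew field.
\end{proof}

\begin{cor}\label{c:generic}
Suppose there are non-overlapping Lyndon words of lengths $d_1,\dots,d_r$. If
$f$ is generic or homogeneous generic of degrees $d_1,\dots,d_r$, then
$\kk\ax/(f)$ is infinite-dimensional and embeds into a skew field. In
particular, Theorem {\rm\ref{t:main}(a)} holds.
\end{cor}

\begin{proof}
Let $K\subseteq\kk$ be the field generated by the coefficients of $f$. Apply
Lemma \ref{l:spec} with $f_i^0=[w_i]$, and then Theorem \ref{t:embed} with
$L=\kk$. For the last assertion, take $r$ members of a list from Proposition
\ref{p:codes}.
\end{proof}

\subsection{Optimality of the range}

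Let $c$ be the number of words of length $d$ up to cyclic rotation. Then
\[
c=\frac1d\sum_{j=1}^d g^{\gcd(j,d)}
\le\frac{g^d+(d-1)g^{d/2}}d\le\frac{2g^d}d .
\]
By a theorem of Mykkeltveit \cite{Myk} (see also \cite{CHP}), there are $c$
words of length $d$ such that every sufficiently long word has one of them as
a factor.

\begin{prop}\label{p:sharp}
Theorem {\rm\ref{t:main}(b)} holds.
\end{prop}

\begin{proof}
We have $r\ge c+1$. For some $m$, the $c$ words above generate an ideal
containing all words of length $m$. For $c$ forms of degree $d$, this property
says that a certain matrix has full rank. The entries of the matrix are
integer polynomials in the coefficients of the forms. So the property also
holds for forms with algebraically independent coefficients. This settles the
homogeneous case, where the generators are nonzero because $d\ge2$.

In the generic case, let $\gamma$ be the constant term of $f_{c+1}$, and let
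$E$ be the field generated by all the other coefficients of $f$. By the
previous paragraph, every word of length $m$ is congruent modulo
$(f_1,\dots,f_c)$ to an $E$-combination of shorter words. Hence
$E\ax/(f_1,\dots,f_c)$ is finite-dimensional, and there is a nonzero
$q\in E[T]$ such that $q(f_{c+1}-\gamma)=0$ in this quotient. Thus
$q(-\gamma)=0$ in $A$. But $\gamma$ is transcendental over $E$, so
$q(-\gamma)$ is a nonzero scalar. Therefore $A=0$.
\end{proof}

\subsection{Examples and counterexamples}\label{ss:exa}

Theorem \ref{t:embed} also applies to presentations with integer coefficients.

\begin{exa}
Let $1\le a<g$, let $\ell$ be a prime, and let $\varphi_{ij}\in\Z\ax$ be
arbitrary polynomials of degree at most $2$. Apply Theorem \ref{t:embed} with
the $\ell$-adic valuation of $\Q$. It shows that
\[
\mathbb C\ax\big/\big(X_iX_j-X_jX_i-\ell\varphi_{ij}\ :\ i\le a<j\big)
\]
embeds into a skew field.
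\end{exa}

Neither the condition on the degrees nor the condition on overlaps can be
omitted from Theorem \ref{t:embed}.

\begin{exa}
\begin{enumerate}[\rm(1)]
\item The cubic polynomial $f=(X_1X_2-X_2X_1)(1+tX_1)$ is congruent to
$[X_1X_2]$ modulo $t$. It vanishes at $X_1=\diag(-t^{-1},0)$, $X_2=E_{21}$,
while neither of its two factors does. So the quotient by $(f)$ has zero
divisors.
\item The relations $[X_1,X_2]=tX_2$, $[X_2,X_3]=t$, $[X_1,X_3]=0$ reduce to
the bracketings of three Lyndon words. Two of these overlap in $X_1X_2X_3$.
The Jacobi identity forces $t^2=0$, so the quotient is zero.
\end{enumerate}
\end{exa}

\section{A Nullstellensatz for generic ideals}\label{s:null}

In this section we prove Theorem \ref{t:null}. We degenerate $f$ to a system
with many nonsingular matrix solutions, and lift these by Hensel's lemma.
Throughout, $1\le r<g$, $d_i\ge2$ and $D=\sum_i(d_i-1)$.

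\subsection{A model system}

For $i\le\min\{r,g-2\}$ put
\[
f_i^0=X_1^{d_i-1}X_{i+1}-X_{i+2}.
\]
If $r=g-1$, put in addition
\[
f_r^0=X_1^{d_r-1}X_g+X_2-X_2X_1 .
\]
The leading words $w_i=X_1^{d_i-1}X_{i+1}$, $1\le i\le r$, are
non-overlapping. A common zero of the $f_i^0$ in $M_n(\kappa)^g$ is
{\bf nonsingular} if the differential of $f^0:M_n(\kappa)^g\to M_n(\kappa)^r$
is surjective there.

The first case of the next lemma eliminates variables and then appeals to a
degree bound for matrix identities. This is a simple instance of the method of
Klep, Vinnikov and Vol\v ci\v c \cite{KVV}, who proved two-sided
Nullstellens\"atze with size bounds for a class of ideals whose relations can
be solved rationally for some of the variables.

\begin{lem}\label{l:model}
Let $\kappa$ be a field of characteristic $0$. Suppose $p\in\kappa\ax_m$ does
not lie in $(f^0)$, and let $n>(D+1)m/2$. Then $f^0$ has a nonsingular zero
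$Y\in M_n(\kappa)^g$ with $p(Y)\ne0$.
\end{lem}

\begin{proof}
Write $x=X_1$ and $y=X_2$. The equations $f_i^0=0$ with $i\le\min\{r,g-2\}$
can be solved in turn:
\[
X_{i+2}=x^{(d_1-1)+\dots+(d_i-1)}\,y .
\]
Their differential with respect to the variables $X_{i+2}$ is block triangular
and invertible.

Suppose $r\le g-2$. Then no equation remains, and all zeros are nonsingular.
The substitution turns $p$ into a nonzero polynomial of degree at most
$(D+1)m<2n$ in the remaining variables. Such a polynomial is not an identity
of $M_n(\kappa)$ \cite[Section 1.4]{Row}, and the claim follows.

Now suppose $r=g-1$. One equation remains, namely
\begin{equation}\label{e:ore}
yx-\theta(x)y=0,\qquad\text{where }\theta(x)=x^D+1.
\end{equation}
A zero of $f^0$ is nonsingular as soon as the corresponding zero of
\eqref{e:ore} is. Modulo $(f^0)$ we can write $p=\sum_{b=0}^mp_b(x)y^b$, and
some $p_b$ is nonzero. Choose a positive integer $\xi_1$ that is not a root of
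this $p_b$, and set $\xi_{i+1}=\theta(\xi_i)$. The integers $\xi_i$ are
strictly increasing. The matrices
\[
x=\diag(\xi_1,\dots,\xi_n),\qquad y=E_{12}+E_{23}+\dots+E_{n-1,n}
\]
satisfy \eqref{e:ore}. Since $n>m$, the value of $p$ has the nonzero entry
$p_b(\xi_1)$ in position $(1,b+1)$.

It remains to check nonsingularity. Vary $x$ by $U=\diag(u_1,\dots,u_n)$ and
$y$ by an arbitrary matrix $W$. The differential of \eqref{e:ore} is
\[
\big(Wx-\theta(x)W\big)+\big(yU-\theta'(x)Uy\big).
\]
The first summand has entries $(\xi_j-\xi_{i+1})W_{ij}$, so it takes arbitrary
values outside the positions $(i,i+1)$. The second is supported on these
positions. Its entries there are $u_{i+1}-\theta'(\xi_i)u_i$ for $i<n$, and
they can also be prescribed arbitrarily.
\end{proof}

\subsection{Lifting matrix solutions}\label{ss:null}

\begin{proof}[Proof of Theorem {\rm\ref{t:null}}]
Suppose $p\notin(f)$. We find a common zero of the $f_i$ in $M_n(\kk)^g$ at
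which $p$ does not vanish.

Let $K\subseteq\kk$ be the field generated by the coefficients of $f$ and $p$.
By Lemma \ref{l:spec} it has a discrete valuation with residue field $\kappa$
of characteristic $0$ such that $\bar f=f^0$. By Lemma \ref{l:normal}, we may
replace $p$ by a nonzero $K$-combination of reduced words of length at most
$m$ that is congruent to it modulo $(f)$. After scaling, $p\in\cO\ax$ and
$\bar p\neq0$. Lemma \ref{l:normal} over $\kappa$ then gives
$\bar p\notin(f^0)$.

By Lemma \ref{l:model} there is a nonsingular zero $Y$ of $f^0$ in
$M_n(\kappa)^g$ with $\bar p(Y)\ne0$. By Hensel's lemma, $Y$ lifts to a zero
$\widetilde Y$ of $f$ over the completion of $\cO$, and
$p(\widetilde Y)\neq0$.

Thus the equations $f=0$, together with the nonvanishing of one entry of $p$,
form a commutative system over $K$ that is solvable in an extension field of
$K$. By Hilbert's Nullstellensatz it is solvable in $\kk$.
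\end{proof}

\begin{cor}
Under the assumptions on $\kk$ and $f$ in Theorem {\rm\ref{t:null}}, the
algebra $\kk\ax/(f)$ is a residually finite-dimensional domain that embeds
into a skew field.
\end{cor}

\begin{proof}
By Theorem \ref{t:null}, the finite-dimensional representations separate its
elements. The words $X_1^{d_i-1}X_{i+1}$ are non-overlapping Lyndon words, so
Corollary \ref{c:generic} provides the embedding.
\end{proof}

\end{document}
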